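# Distributive affine resource logic is decidable, but not provably so in Peano arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bílková, Greco, Palmigiano, Tzimoulis and Wijnberg asked whether their logic of resources and capabilities, LRC, is decidable, and what its complexity is. We show that its finite consequence relation is decidable and is complete for the fast-growing complexity class at the Veblen ordinal $\varphi_\omega(0)$. The same holds for deducibility in the distributive full Lambek calculus with weakening. Consequently, no decision procedure for these propositional logics can be proved to terminate in Peano arithmetic, and their strong finite model property is a true $\Pi_2$ sentence that Peano arithmetic does not prove.

## 1. Introduction

A *resource algebra* is a bounded distributive lattice with an associative product that has the top element $1$ as its unit and preserves finite joins, including $0$, in each argument. The product need not be commutative. It satisfies *weakening*: $xy\le x$ and $xy\le y$.

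The *entailment problem* for a class of algebras asks whether every valuation that satisfies finitely many given inequalities also satisfies a further one. We study three such problems.

- **RES** is entailment for resource algebras.
- **DFL$_w$** is entailment for resource algebras with the residuals $\backslash,/$ of the product. This is deducibility in the distributive full Lambek calculus with weakening. Our results also hold with Heyting implication $\to$ added, which gives noncommutative bunched implication logic with weakening.
- **LRC** is entailment for the two-sorted algebras of [1], recalled in §3.3, with hypotheses of either sort. This is the finite consequence relation of the logic of resources and capabilities.

### Previous results

The paper [1] leaves open the decidability of LRC, both for theorems and for consequence, along with its finite model property and its complexity. The coNEXP bound that it quotes from [13] concerns a nonassociative product.

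Without lattice distributivity, Blok and van Alten [2] proved that entailment is decidable, and Greati and Ramanayake [11] proved that it is $\mathbf F_{\omega^\omega}$-complete. Their lower bound uses only the product, so it also applies to RES.

With distributivity, Galatos and Jipsen [9] proved the finite embeddability property by a well-quasi-order argument. This gives the decidability of RES and DFL$_w$, without a complexity bound. The recent systematic study [8] explicitly places distributivity beyond the reach of its methods. Without weakening, even provability in bunched implication logic is undecidable [10].

The highest class in Schmitz's catalogue of complete problems [15] is $\mathbf F_{\varepsilon_0}$; see [5, 12] for examples. I know of no earlier natural decision problem classified above it.

### New results

Let $\varphi_0(\beta)=\omega^\beta$, and let $\varphi_{r+1}$ enumerate the fixed points of $\varphi_r$. Thus $\varepsilon_0=\varphi_1(0)$. Put
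$$\Lambda=\varphi_\omega(0)=\sup_r\varphi_r(0).$$
Every ordinal below $\Lambda$ is uniquely a weakly decreasing sum of terms $\varphi_r(\beta)$ with $\beta<\varphi_r(\beta)$. Its *norm* is additive over this sum, with $\|\varphi_r(\beta)\|=r+1+\|\beta\|$.

Let $V(n)$ be the greatest length of a sequence $\Lambda>\alpha_0>\alpha_1>\cdots$ with $\|\alpha_i\|\le 2^{n+i}$. This is a norm-based Hardy function at $\Lambda$, in the manner of [3]. By analogy with [15], define
$$\mathbf F_\Lambda=\bigcup_{p\text{ primitive recursive}}\mathrm{DTIME}\big(V(p(n))\big).$$

**Theorem A.** *RES, DFL$_w$ and LRC are $\mathbf F_\Lambda$-complete under primitive recursive many-one reductions. Moreover:*

1. *For some primitive recursive $p$, every invalid entailment of size $n$ has a countermodel with at most $V(p(n))$ elements.*
2. *Hardness already holds when each hypothesis has the form "word $\le$ join of words" and the conclusion has the form "word $\le0$".*

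**Theorem B.** *For each of the three problems, no algorithm deciding it is provably total in Peano arithmetic (PA). The true $\Pi_2$ sentence "every entailment has an equational derivation or a finite countermodel" is not provable in PA.*

In particular, theoremhood in LRC is decidable. The lower bounds concern entailment from hypotheses.

The idea of the lower bound is as follows. Weakening lets a derivation erase symbols, so an encoded machine has a lossy tape, as in [11]. Distributivity lets a derivation fix all the choices in a branching process before selecting one branch. A word can therefore be turned into a labelled tree. We use a very long antichain of trees as names, each certifying the length that a tape ought to have. A name is checked by a machine with a shorter tape, whose length is certified by an earlier name.

## 2. Slowing down a descending sequence

There are finitely many ordinals of each norm. The *greedy sequence* for $n$ takes the largest permitted ordinal at every step. It has length $V(n)\ge 2^n$, and its $i$th term is primitive recursive in $(n,i)$.

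We use a standard *countdown* with $\nu\ge1$ counters. At stage $s$ it has a phase $i_s$ and a vector $v_s\in\mathbb N^\nu$, both initially zero.

- If $v_s\ne0$, decrease its last nonzero entry by one and set all later entries to $s+1$.
- If $v_s=0$, increase the phase by one and set every entry to $s+1$.

The entries of $v_s$ are at most $s$, and the vectors decrease lexicographically within a phase. By induction on $\nu$, if a phase begins at stage $s$, the next begins at stage $F_\nu(s)$. Here $F_0(s)=s+1$ and $F_{\nu+1}(s)=F_\nu^{s+1}(s)$.

Every primitive recursive $f$ is bounded on positive arguments by some $F_\nu$. For that $\nu$,
$$s\ge f(m)\quad\text{whenever $s$ is in phase $m+1$ and $m\ge1$.}\tag{1}$$

**Lemma 1.** *For every primitive recursive $f$ there is a primitive recursive $p$ with the following property. If $n\ge1$ and $\Lambda>\alpha_0>\dots>\alpha_{\ell-1}$ with $\|\alpha_i\|\le f(n+i)$, then $f(n+\ell)\le V(p(n))$.*

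*Proof.* Choose $\nu$ so that (1) holds for $2f$. For $s$ in phase $n+1+i$, put $\beta_s=\omega^\nu\alpha_i+v_s$, reading $v_s$ as an ordinal below $\omega^\nu$. These ordinals decrease, and $\|\beta_s\|\le cs\le2^{c+s}$ for a constant $c$ depending only on $\nu$.

They are defined for $s_1\le s<s_2$, where $s_1=F_\nu^{n+1}(0)$ and $s_2\ge2f(n+\ell)$. With $p(n)=c+s_1$, both $s_2-s_1$ and $s_1$ are at most $V(p(n))$. ∎

Applied to the greedy sequence, the lemma shows that every primitive recursive function of $V(n)$ is bounded by some $V(p(n))$.

## 3. The upper bound

### 3.1 Bad sequences of terms

Let $P(S)$ be the set of terms built from letters in $S$ by $\wedge$ and product. Write $\circ$ for either operation. Let $\sqsubseteq$ be the least preorder, compatible with both operations, such that
$$(xy)z\sqsubseteq x(yz)\sqsubseteq(xy)z,\qquad x\sqsubseteq x\wedge x,\qquad x\circ y\sqsubseteq x,\qquad x\circ y\sqsubseteq y.$$
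Then $\wedge$ is a meet. When convenient, we adjoin an empty term $\epsilon$, which is greatest and is neutral for both operations. A sequence of terms is *bad* if $t_j\not\sqsubseteq t_i$ whenever $i<j$.

**Lemma 2.** *Let $|\Sigma|=k$. One can assign an ordinal $\le\varphi_{2k}(0)$ to every finite bad sequence in $P(\Sigma)$, so that the ordinal strictly decreases when the sequence is extended. Its norm is bounded primitive recursively in $k$ and the total size of the sequence.*

*Proof.* We follow the residual method of de Jongh and Parikh [6]. Consider the following expressions for sets of terms, with their ordinals. Here $\oplus$ is natural sum.

| Expression | Ordinal $o$ |
|---|---|
| $\emptyset$ | $0$ |
| a letter | $1$ |
| $P(S)$ | $\pi_S=\varphi_{2\lvert S\rvert}(0)$ |
| $A\cup B$ | $o(A)\oplus o(B)$ |
| $A\cdot B$ | $\omega^{o(A)\oplus o(B)}$ |
| $\mathrm{Cl}_{S,S'}(A)$ | $\varphi_{\lvert S\rvert+\lvert S'\rvert+1}(\pi_S\oplus\pi_{S'}\oplus o(A)\oplus1)$ |

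The set $\mathrm{Cl}_{S,S'}(A)$ is the closure of $A$ under $\wedge$, left multiplication by $P(S)$, and right multiplication by $P(S')$.

For an expression $A$ and a term $a\in A$, we construct an expression $A/a$ such that
$$o(A/a)<o(A),\qquad \{t\in A:t\not\sqsubseteq a\}\subseteq A/a.$$
The construction is by recursion on $A$.

*Letters, unions and products.* For a letter, take $\emptyset$. For $A\cup B$ with $a\in A$, take $(A/a)\cup B$, and symmetrically. For $A\cdot B$ with $a=a_1a_2$, take $(A/a_1)\cdot B\cup A\cdot(B/a_2)$.

*The case $P(S)$.* Let $c_1\cdots c_n\sqsubseteq a$ be the word of leaves of $a$. Define an action of terms on $\{0,\dots,n\}$. A letter $c$ sends $i$ to $i+1$ if $i<n$ and $c=c_{i+1}$, and otherwise fixes $i$. Put
$$i*(tt')=(i*t)*t',\qquad i*(t\wedge t')=\max(i*t,\,i*t').$$
Induction gives $t\sqsubseteq c_{i+1}\cdots c_{i*t}$. Hence $t\not\sqsubseteq a$ implies $0*t<n$.

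For $0\le i<n$, put $S_i=S\setminus\{c_{i+1}\}$ and $B_{ii}=P(S_i)$. For $i<j<n$, put
$$B_{ij}=\mathrm{Cl}_{S_i,S_j}\Big(\bigcup_{c\in S}c\ \cup\bigcup_{i<l<j}B_{il}\cdot B_{lj}\Big).$$
By induction on $t$, $i*t\le j$ implies $t\in B_{ij}$. For a product $t_1t_2$, distinguish whether $i*t_1$ equals $i$, equals $j$, or lies strictly between them.

Take $P(S)/a=B_{0,n-1}$. Its ordinal is built from ordinals below $\pi_S$ by $\oplus$ and functions $\varphi_r$ with $r<2|S|$. It is therefore below $\pi_S$.

*The case $\mathrm{Cl}_{S,S'}(A)$.* Fix a construction of $a$ from pieces $e_1,\dots,e_q\in A$, and let $e$ be their meet. Induction on this construction gives letters $c_i\in S$ and $d_j\in S'$ with
$$c_1\cdots c_n\,e\,d_m\cdots d_1\sqsubseteq a.$$
At a meet, one concatenates the two left words and concatenates the two right words.

Put $C_{nm}=\bigcup_l\mathrm{Cl}_{S,S'}(A/e_l)$. For the other pairs $i\le n$, $j\le m$, put
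$$C_{ij}=\mathrm{Cl}_{S\setminus\{c_{i+1}\},\,S'\setminus\{d_{j+1}\}}\big(A\cup P(S)\cdot C_{i+1,j}\cup C_{i,j+1}\cdot P(S')\big).$$
If $i=n$, remove no letter from $S$ and omit the term containing $C_{i+1,j}$. Treat $j=m$ likewise.

We claim that $C_{ij}$ contains every $t\in\mathrm{Cl}_{S,S'}(A)$ with
$$t\not\sqsubseteq c_{i+1}\cdots c_n\,e\,d_m\cdots d_{j+1}.$$
For $(i,j)=(n,m)$, we have $t\not\sqsubseteq e_l$ for some $l$. Since $t$ lies below each of its pieces, all those pieces belong to $A/e_l$.

For the other pairs, use induction on the construction of $t$. Pieces and meets are immediate. Suppose $t=zt'$ with $z\in P(S)$. If $i<n$ and $z$ contains $c_{i+1}$, then $t'\in C_{i+1,j}$. Otherwise $t'\in C_{ij}$ and $z$ is a permitted multiplier. Right multiplication is symmetric.

Take $C_{00}$ as the required expression. Let $\theta=o(\mathrm{Cl}_{S,S'}(A))$. The ordinal of $C_{00}$ is built from ordinals below $\theta$ by $\oplus$ and functions $\varphi_r$ with $r\le|S|+|S'|$. It is therefore below $\theta$.

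Finally, assign to a bad sequence $t_0,\dots,t_i$ the ordinal of $P(\Sigma)/t_0/\cdots/t_i$. Badness ensures that each term belongs to the preceding expression. The recursion passes only to subexpressions and subterms, and each clause increases size by an elementary amount. This gives the bound on norms. ∎

### 3.2 Finite resource algebras

Every finite resource algebra has the residuals $\backslash,/,\to$.

**Proposition 3.** *There is a primitive recursive $p$ with the following property. Let $\Sigma\ni0,1$ be a $k$-element subset of a resource algebra $Q$. Then $\Sigma$ order-embeds in a resource algebra with at most $V(p(k))$ elements. The embedding preserves $0,1$ and every instance of $\wedge,\vee,\cdot,\backslash,/,\to$ whose arguments and value lie in $\Sigma$.*

*Proof.* Regard the elements of $\Sigma$ as letters. A *pruning* of a term replaces some of its leaves by $\epsilon$. For $b\in\Sigma$, write $t\vdash_N b$ if some pruning of $t$ with at most $N$ leaves has value $\le b$ in $Q$. Then
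$$t\sqsubseteq u\ \text{ and }\ u\vdash_N b\quad\Longrightarrow\quad t\vdash_N b.\tag{2}$$
It suffices to check the generating steps of $\sqsubseteq$ in context. For $x\sqsubseteq x\wedge x$, keep the union of the leaves kept in the two copies. The other steps are immediate.

Call $N$ *stable* if $\vdash_N$ equals $\vdash_{3N}$. Suppose $3^i$ is unstable for every $i<\ell$. For each such $i$, choose a term $t_i$ with at most $3^{i+1}$ leaves and value at most some $b_i\in\Sigma$, such that $t_i\nvdash_{3^i}b_i$.

By (2), for each $b$ the terms with $b_i=b$ form a bad sequence. For each initial segment, take the natural sum of the ordinals that Lemma 2 assigns to these $k$ subsequences. The sums decrease, and their norms are bounded primitive recursively in $k+i$.

Hence there is a least $\ell$ for which $N=3^\ell$ is stable. By Lemma 1, any fixed primitive recursive function of $k+\ell$ is bounded by $V(p(k))$ for a suitable $p$.

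Write $\vdash$ for $\vdash_N$. Let $C[\ ]$ be a term with one hole, and let $a,b,c,d$ be letters.

1. If $t\vdash a$ and $C[a]\vdash d$, then $C[t]\vdash d$.
2. If $c=a\circ b$ in $Q$, then $C[c]\vdash d$ iff $C[a\circ b]\vdash d$.
3. If $c=a\vee b$ in $Q$, then $C[c]\vdash d$ iff both $C[a]\vdash d$ and $C[b]\vdash d$.
4. We always have $C[0]\vdash d$. Also $C[1]\vdash d$ iff $C[\epsilon]\vdash d$.
5. If $c=a\backslash b$ in $Q$, then $t\vdash c$ iff $at\vdash b$. The analogous statements hold for $/$ and $\to$.

In each implication, the given prunings combine into a suitable pruning with at most $2N+1\le3N$ leaves, so stability applies. Item 3 uses distributivity in $Q$.

We finish with a form of the Galois construction of [9]. For finite sets $X,Y\subseteq P(\Sigma)\cup\{\epsilon\}$, put $X\le Y$ if, for all $C$ and $d$,
$$(\forall y\in Y\ \ C[y]\vdash d)\quad\Longrightarrow\quad(\forall x\in X\ \ C[x]\vdash d).$$
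Union is a join for this preorder. Pointwise $\wedge$ and pointwise product are monotone and distribute over union. By (2), pointwise $\wedge$ is a meet, the product is associative, and its unit $\{\epsilon\}$ is greatest. The quotient is thus a resource algebra.

By item 1, $X\le\{b\}$ iff $x\vdash b$ for every $x\in X$. So $b\mapsto\{b\}$ is an order embedding. Items 2–5 give the preservation properties.

Whether $C[t]\vdash d$ depends on $t$ only through its set of prunings with at most $N$ leaves. The size of the quotient is therefore elementary in $k+N$. ∎

### 3.3 Adding capabilities

An *LRC-algebra* [1] consists of a Heyting algebra $H$, a resource algebra $Q$, and maps
$$\Diamond:H\to H,\qquad \blacklozenge:Q\to H,\qquad \rhd:Q\times H\to H,\qquad \leadsto\,:Q\times Q\to H.$$
Both diamonds preserve finite joins. Both binary maps turn finite joins in their first argument into meets. In the second argument, $\rhd$ is monotone and $\leadsto$ preserves finite meets. Finally,
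$$\alpha\rhd(\beta\rhd a)\le\alpha\beta\rhd a,\qquad \blacklozenge\alpha\wedge(\alpha\rhd a)\le\Diamond a,\qquad \alpha\leadsto\beta\le\alpha\rhd\blacklozenge\beta.\tag{3}$$

Given a countermodel to an entailment, form three finite bounded sublattices:

- $Q_0\subseteq Q$ is generated by the values of the resource subterms.
- $H_0\subseteq H$ is generated by the values of the subformulas and by all $\blacklozenge\alpha$ and $\alpha\leadsto\beta$ with $\alpha,\beta\in Q_0$.
- $H_1\subseteq H$ is generated by $H_0$ and by all $\Diamond b$ and $a\to\Diamond b$ with $a,b\in H_0$.

The lattice ideals of $Q$ form a resource algebra containing $Q$. Among them are
$$\rho(a,b)=\{\alpha:a\le\alpha\rhd b\}\quad(a,b\in H_0),\qquad \kappa(a)=\{\alpha:\blacklozenge\alpha\le a\}\quad(a\in H_1).$$
Take the bounded sublattice generated by these ideals and $Q_0$, together with all products of two of its elements. This set has size elementary in the input. Embed it in a finite algebra $Q'$ by Proposition 3.

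For $\xi\in Q'$, let $\xi^+$ be the least element of $Q_0$ above $\xi$, and let $\xi^-$ be the greatest one below it. For $b\in H_1$, let $b^-$ be the greatest element of $H_0$ below $b$. Define
$$\begin{aligned}
\Diamond'b&=\min\{a\in H_1:\Diamond b\le a\},&
\blacklozenge'\xi&=\min\{a\in H_1:\xi\le\kappa(a)\},\\
\xi\rhd'b&=\max\{a\in H_0:\xi\le\rho(a,b^-)\},&
\xi\leadsto'\eta&=\xi^+\leadsto\eta^-.
\end{aligned}$$
The map $\kappa$ preserves finite meets, and $\rho(-,b)$ turns finite joins into meets. Also $\xi\mapsto\xi^+$ preserves finite joins, and $\xi\mapsto\xi^-$ preserves finite meets. Hence the new operations exist and have the required monotonicity and preservation properties.

We check the three laws (3).

- The first follows from $\rho(a,b)\rho(b,c)\le\rho(a,c)$.
- For the second, put $a=\xi\rhd'b$. Then $\xi\le\rho(a,b^-)\le\kappa(a\to\Diamond b^-)$. Thus $\blacklozenge'\xi\wedge a\le\Diamond b^-\le\Diamond'b$.
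- For the third, put $a=\xi^+\leadsto\eta^-$. Then $\xi\le\xi^+\le\rho(a,\blacklozenge(\eta^-))$, and $\blacklozenge(\eta^-)\le(\blacklozenge'\eta)^-$.

The lattice $H_1$ is a Heyting algebra. Its implication agrees with that of $H$ whenever the latter's value lies in $H_1$. All subterms of the input keep their values, so $(H_1,Q')$ is a finite countermodel.

Together with Proposition 3, this proves Theorem A(1). To decide an entailment, compute the size bound and examine all algebras up to that size. By the remark after Lemma 1, this puts all three problems in $\mathbf F_\Lambda$.

## 4. Long antichains of trees

Trees are finite and rooted, with labelled edges. Write $X\preceq Y$ if there is a map $h$ from the nodes of $X$ to those of $Y$ such that, for every edge $x\to x'$ labelled $c$, the node $h(x')$ is a strict descendant of $h(x)$ and is entered by a $c$-edge. The map need not be injective.

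Let $X|v$ denote the subtree at $v$. The definition is equivalent to the following recursion:

> $(\ast)$ $X\preceq Y$ iff, for every edge from the root of $X$ to a node $x$, some edge of $Y$ with the same label enters a node $y$ with $X|x\preceq Y|y$.

Veblen ordinals are known to arise from related non-injective tree orders [4, 14, 16]. We need the following effective statement for finite alphabets.

**Lemma 4.** *To ordinals $\xi<\varphi_r(0)$ one can assign trees $C_r(\xi)$ over an alphabet of $3r+1$ letters, primitive recursively in $(r,\xi)$, so that $C_r(\xi)\preceq C_r(\xi')$ implies $\xi\le\xi'$.*

*Proof.* We use trees whose leaves are *marked* by ordinals. For these we also require that, for each leaf $x$, some leaf at or below $h(x)$ has a mark at least that of $x$.

Put $\Phi_0=\varphi_0$, $\Phi_{r+1}(0)=0$ and $\Phi_{r+1}(1+\beta)=\varphi_{r+1}(\beta)$. These functions are strictly increasing and continuous, and $\Phi_{r+1}$ enumerates $0$ and the fixed points of $\Phi_r$. We define marked trees $C_r(\xi)$ for all $\xi<\Lambda$ so that:

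(a) $C_r(\xi)\preceq C_r(\xi')$ implies $\xi\le\xi'$.

(b) If $\beta\ge1$ and $\xi<\Phi_r(\beta)$, all marks of $C_r(\xi)$ are below $\beta$.

For $\xi<\varphi_r(0)$, all marks are then $0$ and can be forgotten.

*Base.* Write $\xi=\omega^{\xi_1}+\dots+\omega^{\xi_m}$ with $\xi_1\ge\dots\ge\xi_m$. The tree $C_0(\xi)$ uses one label and consists of separate paths from the root. One path has length $1$ and mark $0$. For each $i$, another has length $i+1$ and mark $\xi_i$.

If $C_0(\xi)\preceq C_0(\xi')$, then for each $i$ there is $j\ge i$ with $\xi_i\le\xi'_j\le\xi'_i$. This gives (a), and (b) is clear.

*Construction of $C_{r+1}$.* Take three new labels $\sharp,\flat,\top$. Let $E_0(\eta)$ be a single node marked $\eta$. Obtain $E_{d+1}(\eta)$ from $C_r(\eta)$ by joining each leaf, marked $\zeta$ say, to a copy of $E_d(\zeta)$ by a $\sharp$-edge.

Given $\xi$, let $\beta$ be greatest with $\gamma:=\Phi_{r+1}(\beta)\le\xi$. Let $d\ge1$ be least with $\xi<\Phi_r^d(\gamma+1)$. Such a $d$ exists because these iterates converge to $\Phi_{r+1}(\beta+1)$.

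By (b), each leaf of $E_d(\xi)$ has a mark $\zeta\le\gamma$. Call this node a *port of value $\zeta$*. To obtain $C_{r+1}(\xi)$, attach at each port:

- a $\flat$-edge to a leaf marked $\beta$;
- if $\zeta=\gamma$, a $\top$-edge to a leaf marked $\beta$;
- if $\zeta<\gamma$, a copy of $C_{r+1}(\zeta)$ rooted at the port.

By induction on $\xi$, the marks in these copies are below $\beta$. So the greatest mark is $\beta$, which gives (b). Every path from the root to a leaf marked $\beta$ has exactly $d$ edges labelled $\sharp$.

*Proof of (a).* Use induction on $\xi$. Suppose that $h$ witnesses $C_{r+1}(\xi)\preceq C_{r+1}(\xi')$ and that $\xi'<\xi$. Comparing greatest marks gives $\beta\le\beta'$, hence $\beta=\beta'$. Counting $\sharp$-edges on paths to this mark gives $d\le d'$, hence $d=d'$.

On each such path, $h$ must therefore send the $j$th $\sharp$-edge to a $j$th $\sharp$-edge. Thus it preserves the $d$ layers and sends ports to ports.

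Suppose a port of value $\zeta$ is sent to one of value $\zeta'$. We claim that $\zeta\le\zeta'$. This is clear if $\zeta'=\gamma$. Otherwise, no $\top$-edge below the image port leads to the mark $\beta$, so $\zeta<\gamma$. The root edges of $C_{r+1}(\zeta)$ are not labelled $\flat$. Hence $C_{r+1}(\zeta)\preceq C_{r+1}(\zeta')$, and the induction hypothesis proves the claim.

Now apply (a) for $C_r$ to the layers, working from the ports up to the root. This gives $\xi\le\xi'$, a contradiction.

*Effectivity.* Let $m=\|\xi\|$. The ordinal $\gamma$ is $0$ or a subterm of $\xi$, and $\|\beta\|\le\|\gamma\|$. Inductively, every ordinal that is coded or used as a mark has norm at most $m$. Induction on the normal form of $\xi$ gives $d\le m+1$.

If there are $J$ ordinals of norm at most $m$, the maximal heights therefore satisfy $h_{r+1}\le J(m+1)(h_r+1)+1$. Each node has at most $m+2$ children. These bounds make the construction primitive recursive uniformly in $r$. ∎

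Given a function $\lambda_s$ from the nonempty binary strings of length at most $n_s$ to an alphabet $\Delta$, let $N_s$ be the following tree. It is the full binary tree of depth $n_s$, and the edge from $u$ to $ud$ has label $(d,\lambda_s(ud))$.

**Lemma 5.** *There is a constant $\nu\ge1$ such that the following holds with $n_s=(\nu+1)2^s$. For each $n\ge1$ there are a finite alphabet $\Delta$, a number $T\ge V(n)$, and functions $\lambda_s$ for $s\in\mathbb N$, with*
$$N_s\not\preceq N_t\qquad\text{whenever }s\le T\text{ and }t\ne s.$$
*From $n$ one obtains primitive recursively both $\Delta$ and a machine that computes $\lambda_s(u)$ and decides $s\le T$ in space $O(n_s)$.*

*Proof.* Let $Z_0,\dots,Z_n$ be one-edge trees with distinct new labels. For $i<V(n)$, put $Z_{n+1+i}=C_{2^n}(\alpha_i)$, where $(\alpha_i)$ is the greedy sequence. By Lemma 4, $Z_i\not\preceq Z_j$ for $i<j$.

Choose a primitive recursive $f$, independent of $n$, such that $f(n+i)$ bounds the size of $Z_{n+1+i}$ and the space needed to compute it, or to find that $i\ge V(n)$. Run a countdown satisfying (1). Let $T$ be the last stage of phase $n+V(n)$.

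For $s\le T$, obtain $X_s$ from $Z_{i_s}$ by attaching $\nu$ paths at the root. Their lengths are the entries of $v_s$, and each coordinate has its own new label. For $s>T$, let $X_s$ have no edges.

Then $X_s\not\preceq X_t$ whenever $s\le T$ and $s<t$. Within a phase, this holds because some entry of $v_s$ exceeds the corresponding entry of $v_t$. By (1), $X_s$ has at most $n_s$ edges and is computable in the stated space.

Number the edges of $X_s$ as $e_1,e_2,\dots$, with ancestors first. A binary string $u$ drives a walk from the root. At step $j$, the walk crosses $e_j$ if $u_j=1$ and $e_j$ leaves the current node; otherwise it stays. Let $\lambda_s(u)$ be the label crossed at the last step, or a new blank symbol if none is crossed.

If $N_s\preceq N_t$, then $X_s\preceq X_t$. To see this, send the endpoint of $e_j$ to the string of length $j$ whose ones are the indices of the edges on its path from the root. Apply the given map, and take the endpoint of the resulting walk in $X_t$.

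This settles the case $t>s$. If $t<s$, then $N_t$ is too shallow. ∎

## 5. The lower bound

Let $M$ decide a problem in $\mathbf F_\Lambda$, and let $y$ be an input. Choose $n$, primitive recursively in $y$, so that $M$ uses at most $V(n)$ cells on $y$. Take $\Delta$, $T$ and the trees $N_s$ from Lemma 5. We construct an entailment that is valid exactly when $M$ accepts $y$.

### 5.1 The hypotheses

There is a central letter $K$, a set of *right letters*, and a disjoint copy of *left letters*. The *mirror image* $\bar t$ of a term reverses all products and exchanges the two copies, fixing $K$. **Every hypothesis is included together with its mirror image.**

The right letters include an end marker $e$, a counter symbol $x$, heads $I,R,L$, and a marker $m_*$. There are also two *slots*, numbered $1$ (inner) and $0$ (outer). Slot $i$ has a marker $m_i$, a generator $g_i$, a fuel symbol $b_i$, and output letters $[d,c]_i$ for $d\in\{0,1\}$ and $c\in\Delta$.

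Put $\sigma=I\,x^{n_0}m_*e$. The conclusion of the entailment is
$$\bar\sigma K\sigma\le0.$$

**Building.** The following hypotheses repeatedly double the counter and refill the two slots alternately.
$$\begin{array}{ll}
\text{(B1)}& I\le m_1g_1R\\
\text{(B2)}& Rx\le b_1b_1xxR,\qquad xb_1\le b_1x\\
\text{(B3)}& Re\le Lm_0g_0e\\
\text{(B4)}& xL\le Lxxb_0b_0,\qquad b_0z\le zb_0\quad(z\in\{x,m_0,g_0\})\\
\text{(B5)}& m_1L\le I\\
\text{(G)}& g_ib_i\le\bigvee_{c\in\Delta}[d,c]_i\,g_i\qquad(i,d\in\{0,1\})
\end{array}$$

Let $W_s$ consist of the words of $n_{s+1}$ output letters of slot $(s+1)\bmod2$ that do *not* spell a branch of $N_{s+1}$. For even $s$, also put $\dagger^{n_s}$ in $W_s$, where $\dagger$ is a further right letter. Add
$$\text{(K1)}\quad Ke\le K\sigma,\qquad\qquad \text{(K2)}\quad Km_1wm_*\le0\quad(w\in W_0).$$

**Judging.** The *judge* is a nondeterministic linear-bounded machine whose states and tape symbols are right letters. It starts and finishes by
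$$\text{(J1)}\quad KI\le\langle\,q_0,\qquad\qquad \text{(J2)}\quad \bar e\,\langle\,q_{\rm acc}\le\bar\sigma Km_1.$$
Its tape initially consists of the counter symbols $x$. Its left wall is the letter $\langle$, and its right wall is $m_0$ or $m_*$.

Its ordinary transitions are written in the usual way as inequalities between short words, such as $qa\le a'q'$ for a move right. They create no cells and neither cross nor alter the walls. There are two special kinds of instruction.

- A *universal choice* has the form $q\le q^0\vee q^1$.
- A *read* has the form $\bar z\,\langle\,q\le\langle\,q'$. It consumes an adjacent letter from the other side, and we say that it reads $z$.

On a tape of $n_j$ cells, with $j$ even, the judge selects one of two tasks.

**Task 1.** Simulate $M$ on $y$ within the tape, and succeed if $M$ accepts.

**Task 2.** Guess $s\in\{j+1,j+2\}$ with $s\le T$. Read $m_1$, examine slot $1$, read $m_0$, and examine slot $0$. The slots are examined as follows.

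- In slot $i=s\bmod2$, perform the *name test*. Start with the empty string $u$. Repeat $n_s$ times: universally choose a bit $d$, read $[d,\lambda_s(ud)]_i$, and replace $u$ by $ud$.
- In the other slot, read a word and check that it belongs to $W_s$.

On success, the judge overwrites every cell with $\dagger$ and enters $q_{\rm acc}$ at the left wall.

Since $n_{j+3}=8n_j$, Lemma 5 shows that Task 2 fits on the tape, using several tracks. The hypotheses form a finite set, obtained primitive recursively from $y$, and they have the form stated in Theorem A(2).

### 5.2 If $M$ accepts, the entailment is valid

Work in any resource algebra satisfying the hypotheses. For $s\ge1$ and $i=s\bmod2$, define a term $t_{s,u}$ for each node $u$ of $N_s$. At a leaf it is $1$. Otherwise,
$$t_{s,u}=\bigwedge_{d\in\{0,1\}}[d,\lambda_s(ud)]_i\;t_{s,ud}.$$
The *name* of stage $s$ is $O_s=m_i\,t_{s,\epsilon}$, and we put $O_0=m_*$.

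A *certificate of stage $s$* is a term
$$m_1\,w\,O_s\,e\quad(s\text{ even}),\qquad O_s\,m_0\,w\,e\quad(s\text{ odd}),\qquad\text{where }w\in W_s.$$
For even $j$, put $A_j=I\,x^{n_j}O_j\,e$.

**Lemma 6.** *For even $j$, the term $\sigma$ lies below the join of $A_j$ and the certificates of stages less than $j$.*

*Proof.* We first show that, for $s\ge1$ and $i=s\bmod2$,
$$m_ig_ib_i^{n_s}\le O_s\vee\bigvee_{w\in W_{s-1}}m_iw.\tag{4}$$
Let $u$ be a node of $N_s$ at depth $n_s-k$. Let $\mathrm{Err}_u$ be the join of the words of $k$ output letters of slot $i$ that do not spell a branch of $N_s|u$. We prove by induction on $k$ that
$$g_ib_i^k\le t_{s,u}\vee\mathrm{Err}_u.$$
The case $k=0$ is trivial. For $k>0$, repeated use of (G) puts $g_ib_i^{k-1}$ below the join of all output words of length $k-1$. Hence (G) and the induction hypothesis give, for each $d$,
$$g_ib_i^k\le\big([d,\lambda_s(ud)]_i\,t_{s,ud}\big)\vee\mathrm{Err}_u.$$
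Take the meet over $d$ and apply distributivity. This proves the induction step, and hence (4). It is the only use of lattice distributivity in the derivation.

Now $\sigma=A_0$. By (B1) and (B2),
$$A_j\le m_1g_1b_1^{n_{j+1}}x^{n_{j+1}}R\,O_j\,e.$$
By (4) and weakening, this lies below the join of certificates of stage $j$ and the term $O_{j+1}x^{n_{j+1}}Re$. By (B3) and (B4), that term lies below
$$O_{j+1}\,L\,x^{n_{j+2}}m_0g_0b_0^{n_{j+2}}e.$$
Apply (4) again. The error terms give certificates of stage $j+1$. The remaining term lies below $A_{j+2}$, by $O_{j+1}\le m_1$ and (B5). ∎

**Lemma 7.** *Every certificate $D$ of stage $s\le T$ satisfies $\bar eKD=0$ and $\bar DKe=0$.*

*Proof.* We prove both equations by induction on $s$. For $s=0$, use (K2). For $s>0$, it suffices by symmetry to prove the second equation.

Let $j$ be the greatest even number below $s$. Since $\bar D\le\bar e$, hypothesis (K1), Lemma 6 and the induction hypothesis give
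$$\bar DKe\le\bar DK\sigma\le\bar DKA_j.$$
Start the judge and perform Task 2 for $s$. The name test succeeds under every universal choice, because $t_{s,u}\le[d,\lambda_s(ud)]_i\,t_{s,ud}$ for both values of $d$. The other slot supplies $w\in W_s$. Therefore
$$\bar DKA_j\le\bar e\,\langle\,q_{\rm acc}\dagger^{n_j}O_j\,e\le\bar\sigma K\big(m_1\dagger^{n_j}O_j\,e\big).$$
The term in parentheses is a certificate of stage $j<s$, and $\bar\sigma\le\bar e$. So the right side is $0$. ∎

Suppose that $M$ accepts $y$, and let $j$ be the greatest even number at most $T$. Lemmas 6 and 7 give $\bar\sigma K\sigma\le\bar eKA_j$. Since $n_j\ge T\ge V(n)$, Task 1 succeeds. By (J2), it produces the certificate $m_1\dagger^{n_j}O_j\,e$ to the right of $K$. Lemma 7 now gives $\bar\sigma K\sigma=0$.

### 5.3 If $M$ rejects, there is a countermodel

We attach annotations to letters. For every annotated occurrence of the left side of a hypothesis other than (K2), we will designate one joinand of its right side, with annotations. Write $U\to U'$ if $U'$ arises from the annotated word $U$ by one designated replacement or by deleting a letter.

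Let $\mathcal B$ be the set of annotated words from which one can reach a word containing a left side of (K2), or its mirror image, as a factor. Consider the sets of annotated words that contain $\mathcal B$ and are closed under $\to$-predecessors. Give them union, intersection, and the product
$$X\cdot Y=\mathcal B\cup\{U:\ U\to^*U_1U_2\text{ for some }U_1\in X,\ U_2\in Y\}.$$
This is a resource algebra with bottom $\mathcal B$. Associativity holds because $\to$ is compatible with concatenation and $\mathcal B$ is a two-sided ideal. Deletion makes the set of all annotated words the unit.

Interpret each letter by $\mathcal B$ together with the words that can reach an annotated copy of it. The same description then gives the value of every word. All the hypotheses hold, whatever replacements are designated. It remains to choose them so that $\bar\sigma K\sigma\notin\mathcal B$.

**The designated replacements.** Letters that are merely moved or inspected keep their annotations. The other annotations and choices are as follows, with the same conventions on both sides.

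- A head $I$, $R$ or $L$ carries a stage. In $\sigma$, both $I$ and $m_*$ have stage $0$. Rules (B1) and (B3) increase the head's stage by one, and the other building rules preserve it.
- When (B1) or (B3) produces stage $t$, the new marker and generator carry $t$ and the root of $N_t$.
- In (G), a generator at node $v$ of $N_t$ chooses $c=\lambda_t(vd)$. The output letter and the new generator carry $t$ and $vd$.
- The judge's state carries the stage of the head $I$ that started it, its history of transitions, and the annotated letters it has read.
- In a name test for $s$, suppose the current string is $u$ and the last letter read carries the node $v$ of $N_t$. If $N_s|u\not\preceq N_t|v$, choose a bit $d$ whose edge witnesses this failure in $(\ast)$.

All choices not specified here are arbitrary.

**Reachable words.** Consider any rewriting sequence from $\bar\sigma K\sigma$. We describe the right side; the left side is symmetric.

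A side is *fresh* from the moment it is set to $\sigma$ until it becomes a judge by (J1). After its judge accepts by (J2), it is *spent*. A reset by (K1), or by the opposite judge, erases the whole side, since the rule requires adjacency to the end marker.

While a judge runs, $K$ is absent. The opposite side is then fresh or spent, and is not reset before that judge accepts. For that side, a read is simply a deletion.

We need four observations.

1. Rule (B3) requires all old letters of slot $0$ to have been erased. Rule (B5) erases slot $1$ completely. Thus the letters of a slot always come from a single filling, whose stage we call the stage of the slot.

2. Each sweep at most doubles the counter, and unprocessed counter symbols must be erased to finish the sweep. So a filling of stage $t$ receives at most $n_t$ fuel symbols. It emits at most $n_t$ output letters, which follow one branch of $N_t$ and keep their order.

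3. A judge of stage $j$ starts with at most $n_j$ cells, and its slot $0$ has stage $j$. Once that side is spent, it has no head and no output letters of slot $1$. Fresh sides contain no $\dagger$.

4. Suppose a judge reads a marker $m_1$ of stage $t$ from a fresh side. Rule (B5) can no longer apply on that side. Until a reset, its slot $1$ has stage $t$ and its slot $0$ has stage $t-1$ or $t+1$. Once $m_0$ has also been read, the head has been erased, so slot $0$ cannot be refilled.

**Lemma 8.** *Whenever a judge of stage $j$ accepts, it has fewer than $n_j$ cells.*

*Proof.* Consider the first counterexample in the sequence. By observation 3, this judge began with exactly $n_j$ cells and lost none. Its transitions therefore form a correct run of its program. Since $M$ rejects $y$, it completed Task 2 for some $s\le T$.

Let $t$ be the stage of the slot that passed the name test, and suppose $t\ne s$. Then $N_s\not\preceq N_t$ by Lemma 5. Each output letter read carries a strict descendant of the preceding node, and its label is that of the edge entering this descendant. The designated choices therefore preserve
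$$N_s|u\not\preceq N_t|v$$
throughout the test. This is impossible when $u$ is a leaf. Hence $t=s$.

The judge also read a word $w\in W_s$. If $w=\dagger^{n_s}$, then $s$ is even and the examined side is spent, with slot $0$ of stage $s$. Its judge accepted earlier, so it has fewer than $n_s$ cells. This is a contradiction.

Otherwise both slots supplied output letters, so the examined side is fresh. By observation 4, the word $w$ came from a filling of stage $s-1$ or $s+1$. Only the latter can supply $n_{s+1}$ letters. Those letters must be its entire output, so they spell a branch of $N_{s+1}$. This contradicts $w\in W_s$. ∎

Finally, suppose a reachable word contains $Km_1wm_*$ with $w\in W_0$. Since $m_*$ survives, (B3) has not been used on this side since its last reset.

If the side is fresh, then $w$ is the entire output of a filling of stage $1$, so it is a branch of $N_1$. If the side is spent, then $w=\dagger^{n_0}$, contrary to Lemma 8. Both cases are impossible, and so are their mirror images.

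Thus $\bar\sigma K\sigma\notin\mathcal B$, and the entailment is invalid. This proves that RES is $\mathbf F_\Lambda$-hard.

By Proposition 3, countermodels may be taken finite, and hence residuated. So the same reduction works for DFL$_w$, with or without $\to$.

Every resource algebra is also the resource sort of an LRC-algebra. Take $H=\{\bot,\top\}$, make both diamonds constantly $\bot$, and make both binary maps constantly $\top$. The reduction therefore works for LRC as well. Theorem A is proved. ∎

## 6. Proof of Theorem B

We use the ordinal analysis of PA in the following form [7]. Suppose $g$ is provably total in PA. Then
$$g(n)\le f(n+\ell_n),$$
where $f$ is primitive recursive and $\ell_n$ is the length of a descending sequence below $\varepsilon_0$ whose $i$th term is primitive recursive in $(n,i)$. Lemma 1 then gives $g(n)\le V(p(n))$ for some primitive recursive $p$.

In fact $g(n)\le V(n)$ for all large $n$. We may assume that $g$ is monotone. The Ackermann function $A(n)=F_n(n)$ is provably total in PA and eventually exceeds every primitive recursive function. Applying the preceding bound to $g(A(n+1))$ gives
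$$g(A(n+1))\le V(p(n))\le V(A(n))$$
for large $n$. The claim follows by monotonicity.

Now consider the set of machine codes $y$ that do not accept $y$ within $V(|y|)$ steps. By the remark after Lemma 1, it belongs to $\mathbf F_\Lambda$. By diagonalization with padded codes, no machine decides it in time $V(n)$ for all large $n$.

Suppose PA proved the totality of an algorithm for one of our three problems. Composing it with the reduction of Theorem A would give a provably total algorithm for this diagonal set. Its running time would eventually be at most $V$, a contradiction.

The sentence in Theorem B is true by the completeness of equational logic and Theorem A(1). If PA proved it, then PA would prove that the parallel search for a derivation and a finite countermodel always terminates. That search decides entailment, so this is impossible. ∎
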